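# Strong monogamy of multi-party quantum entanglement: a five-qubit counterexample and an inequality for all states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the strong monogamy conjecture for multi-party entanglement is false, both for tangles and for the square of convex-roof extended negativity (SCREN). The five-qubit ring state violates it by a factor of four for every choice of exponents, and no weights independent of the number of parties can repair it. We also compute all residual SCRENs exactly, at unit exponents, for a class of mixed states that contains the partially coherent superpositions of W-class states and the vacuum. Finally, we prove that strong monogamy does hold for all multi-qudit states, with weights independent of the number of parties, once the residuals are replaced by a measure of genuine multi-party entanglement. The $m$-party terms enter with exponent $m-1$, and this exponent is optimal.

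## I. Introduction

Entanglement with one partner limits the entanglement that a quantum system can have with others. Coffman, Kundu and Wootters (CKW) expressed this *monogamy* as an inequality for the tangles of three qubits [1], and Osborne and Verstraete proved it for any number of qubits [2].

These inequalities involve only pairs. Regula, Di Martino, Lee and Adesso conjectured a *strong monogamy* (SM) inequality that has a term for every group containing a chosen focus qubit [3]. Each $m$-party term is a recursively defined residual tangle raised to a power $\mu_m$. The choice $\mu_m=1$ fails for four qubits [4], whereas $\mu_m=m/2$ is supported by four-qubit numerics [3]. Choi and Kim extended the conjecture to qudits by using the square of convex-roof extended negativity (SCREN) [5].

For arbitrarily many parties, the evidence comes from special families. These include GHZ/W superpositions [3], the GHZ class [6] and generalized W-class states [5,7]. Kim proved that the SCREN inequality is saturated by mixed states that are partially coherent superpositions (PCS) of a W-class state and the vacuum [8].

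Recently, Dong, Song, Ye, Wang and Adesso proved two variants for all $n$-qubit states [9]. One divides the $m$-party terms by $\binom{n-1}{m-1}$, and the other keeps a single term of each order. They left open which exponents make the original conjecture true beyond four qubits.

Here we show that no exponents do. Both conjectures fail for every $n\ge5$, and they cannot be rescued by weights independent of $n$. We then give two positive results. The first extends the result of Ref. [8] to a subspace of exponentially large dimension. The second is an SM inequality for *all* multi-qudit states, which sums over all groups with weights independent of $n$ and has optimal exponents.

Sections II and III review the definitions and the known inequalities. Section IV gives the counterexamples, and Sec. V treats the class containing the PCS states. Section VI proves a monogamy bound for blocks of parties, from which Sec. VII derives the general SM inequality. Section VIII concludes.

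## II. Tangle, SCREN and Monogamy Inequalities

All systems are finite-dimensional. We denote the focus party by $A$, the set of its $n-1$ partners by $B$, and the marginal on $A$ and $S\subseteq B$ by $\rho_{AS}$.

The SCREN of a pure state $\psi_{XY}$, whose marginal $\rho_X$ has eigenvalues $\lambda_i$, is

$$
\mathcal N_{sc}(\psi_{X|Y})=\Big(\big\||\psi\rangle\langle\psi|^{T_Y}\big\|_1-1\Big)^2=\Big(2\sum_{i<j}\sqrt{\lambda_i\lambda_j}\Big)^2\ge 2(1-\operatorname{tr}\rho_X^2). \tag{1}
$$

If $X$ is a qubit, this is the tangle $\tau=4\det\rho_X$.

Every continuous nonnegative function $E$ of pure states is extended to mixed states by

$$
E(\rho)=\Big[\min_{\{p_h,\psi_h\}}\sum_hp_h\sqrt{E(\psi_h)}\Big]^2, \tag{2}
$$

where the minimum is over pure-state decompositions of $\rho$. We use three standard properties of this extension.

First, it preserves inequalities $E\le E'$.

Second, $\sqrt E$ and $E$ are convex. Hence the square root of a sum $\sum_iw_iE_i^{\mu_i}$, with $w_i\ge0$, $\mu_i\ge1$ and each $E_i$ evaluated on a marginal of $\rho$, is convex in $\rho$. If such a sum is at most $\mathcal N_{sc}(\rho_{A|B})$ for all pure states, the same is therefore true for all mixed states.

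Third, $E(\rho)$ is continuous. By Carathéodory's theorem, decompositions of bounded size suffice. Their unnormalized members are the columns of $\sqrt\rho\,U$ with $UU^\dagger=I$ [10], so Eq. (2) minimizes a jointly continuous function over a fixed compact set.

**Proposition 1** (Osborne and Verstraete [2]). *Let $\tau'(\rho)=\min\sum_hp_h\tau(\psi_h)$, so that $\tau'\ge\tau$. For any state of two qubits $A,j$ and a further collection $C$ of qubits,*
$$\tau'(\rho_{A|jC})\ge\tau'(\rho_{A|j})+\tau'(\rho_{A|C}).$$

By iteration, every multi-qubit pure state satisfies

$$
\Delta(\psi):=\tau(\psi_{A|B})-\sum_{j\in B}\tau(\rho_{A|j})\ge0. \tag{3}
$$

For three qubits, $\Delta$ is the three-tangle. It is invariant under permutations and local unitaries, and it is the modulus of a homogeneous quartic polynomial in the amplitudes [1].

## III. Strong Monogamy Inequalities

To treat all variants together, call a sequence of continuous functions $f_m:[0,\infty)\to[0,\infty)$, $m\ge2$, *admissible* if each $f_m$ vanishes at $0$ and nowhere else. The $m$-SCREN of a pure state on $AS$, where $m=|S|+1$, is defined recursively by

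$$
\mathcal R(\psi_{AS})=\Big[\mathcal N_{sc}(\psi_{A|S})-\sum_{\emptyset\ne T\subsetneq S}f_{|T|+1}\big(\mathcal R(\rho_{AT})\big)\Big]_+ , \tag{4}
$$

and it is extended to mixed states by Eq. (2). Here $[x]_+=\max\{x,0\}$. The positive part keeps all terms defined, and it would have no effect if the conjecture were true. Since $\mathcal R(\rho_{AS})\le\mathcal N_{sc}(\rho_{A|S})$, the $m$-SCREN vanishes on states that are separable across $A|S$.

The SCREN SM inequality is

$$
\mathcal N_{sc}(\rho_{A|B})\ge\sum_{\emptyset\ne S\subsetneq B}f_{|S|+1}\big(\mathcal R(\rho_{AS})\big). \tag{5}
$$

References [5,8] use $f_m(t)=t^{m/2}$. For qubits and $f_m(t)=t^{\mu_m}$ with $\mu_2=1$, Inequality (5) is the conjecture of Ref. [3].

## IV. Violation of the Strong Monogamy Inequality

The five-qubit ring state $|C_5\rangle$ is the common $+1$ eigenvector of the operators $K_i=Z_{i-1}X_iZ_{i+1}$, with indices modulo 5 [11]. It is a codeword of the five-qubit error-correcting code [12]. Up to signs and cyclic shifts, its 31 nontrivial stabilizers are

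$$
\begin{aligned}
K_2&=ZXZII, & K_1K_3K_4&=XIYYI,\\
K_1K_4&=XZZXI, & K_2K_3&=ZYYZI,\\
K_1K_2K_3K_4&=YXXYI, & K_2K_3K_4&=ZYXYZ,\\
K_1K_2K_3K_4K_5&=XXXXX.
\end{aligned} \tag{6}
$$

The marginal on any $k$ qubits is $2^{-k}$ times the sum of the stabilizers supported on them. No nontrivial stabilizer is supported on two qubits, and exactly one is supported on each triple. Every two-qubit marginal is therefore $I/4$. Every three-qubit marginal has the form $(I\pm P)/8$ for a Pauli string $P$, so it is diagonal in a product basis.

The counterexample rests on a property of the four-qubit marginals.

**Lemma 1.** *Let $\phi$ be any unit vector in the range of a four-qubit marginal of $|C_5\rangle$. Then*

*(i) every one-qubit marginal of $\phi$ is $I/2$;*

*(ii) every two-qubit marginal of $\phi$ is separable;*

*(iii) every three-qubit marginal of $\phi$ is a mixture of pure states with zero three-tangle.*

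*Proof.* By cyclic symmetry we may assume that qubit 5 is traced out. Then $|\phi\rangle\propto\langle u|_5|C_5\rangle$ for some vector $u$. By Eq. (6), $\phi$ is an eigenvector, with eigenvalue $\pm1$, of each of

$$
g_0=IIII,\qquad g_1=XZZX,\qquad g_2=ZYYZ,\qquad g_3=YXXY .
$$

On any one qubit, these four operators run through $I,X,Y,Z$.

(i) Each one-qubit marginal is invariant under conjugation by all Pauli matrices, so it equals $I/2$.

(ii) The marginal on qubits $i,j$ is proportional to $\langle u|_5\,\rho_{ij5}\,|u\rangle_5$. This operator is diagonal in a product basis because $\rho_{ij5}$ is.

(iii) Let $l$ be the qubit traced out of $\phi$, and put $|\chi_v\rangle=\langle v|_l|\phi\rangle$. By (i), $\chi_v\neq0$ for every unit vector $v$. The three-tangle polynomial of $\chi_v$ is a homogeneous quartic in the two complex components of $\bar v$. It therefore vanishes at some unit vector $v$, which we now fix.

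Write $g_a=h_a\otimes\sigma_a$, where $\sigma_a$ acts on qubit $l$. The eigenvalue equation gives $\chi_{\sigma_av}=\pm h_a\chi_v$. Since $h_a$ is a local unitary, all four vectors $\chi_{\sigma_av}$ have zero three-tangle. Finally, $\sum_a\sigma_a|v\rangle\langle v|\sigma_a=2I$ implies

$$
\operatorname{tr}_l|\phi\rangle\langle\phi|=\frac12\sum_{a=0}^3|\chi_{\sigma_av}\rangle\langle\chi_{\sigma_av}| . \qquad\square
$$

The vanishing in (iii) is known for the generic four-qubit normal form, to which these states belong [3]. What matters here is that (i)–(iii) hold on the *entire range* of the marginal, so that the minimization in Eq. (2) becomes trivial.

**Theorem 1.** *Let $(f_m)$ be admissible with $f_2(t)=t$. For $|C_5\rangle$ and any focus qubit, the left-hand side of Inequality (5) is $1$ and the right-hand side is $4f_4(1)$. In particular, for every choice of exponents the SM inequality would assert that $1\ge4$.*

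*Proof.* The focus is maximally mixed, so the left-hand side is 1. All two- and three-qubit marginals are fully separable and contribute zero.

Let $|S|=3$, and let $\phi$ be a unit vector in the range of $\rho_{AS}$. By Lemma 1, its one-tangle is 1, while its two-tangles and mixed-state three-tangles vanish. Thus $\mathcal R(\phi)=1$. Every member of every decomposition of $\rho_{AS}$ is such a vector, so $\mathcal R(\rho_{AS})=1$. There are four sets $S$ of size three. $\square$

**Corollary 1.** *Let $f_m(t)=t^{\mu_m}$ with $\mu_2=1$ and arbitrary $\mu_m>0$. For every $n\ge5$ and $d\ge2$, Inequality (5) fails on a nonempty open set of pure $n$-qudit states. In particular, it fails for genuinely $n$-party entangled states.*

*Proof.* Embed $|C_5\rangle\otimes|0\rangle^{\otimes(n-5)}$ in $n$ qudits. The left-hand side is 1, and the right-hand side is at least 4. Both sides are continuous, so the violation persists in a neighborhood. Genuinely entangled pure states are dense. $\square$

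The proof of Theorem 1 is unchanged if the square root and square in Eq. (2) are replaced by any other root and the corresponding power. It therefore also refutes the five-qubit versions of both modifications proposed in Ref. [4]. Moreover, $|C_5\rangle$ saturates the weighted inequality of Ref. [9], so the four-party weight $1/4$ of that inequality is optimal for $n=5$.

One might try to save the conjecture with small weights $f_m(t)=w_mt^{\mu_m}$. The next theorem excludes this. It builds on the observation that a weighted residual can be positive on a GHZ state with a spectator qubit [9].

**Theorem 2.** *No admissible sequence $(f_m)$ makes Inequality (5) true for all pure states of all numbers of qubits.*

*Proof.* Suppose that such a sequence exists. Fix $m\ge2$ and $t\in(0,1]$, and choose $p$ with $4p(1-p)=t$. Consider

$$
\Big(\sqrt p\,|1\rangle_A|0\cdots0\rangle_S+\sqrt{1-p}\,|0\rangle_A|1\cdots1\rangle_S\Big)\otimes|0\rangle^{\otimes s},\qquad |S|=m-1. \tag{7}
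$$

The left-hand side of Inequality (5) is $t$. A marginal that omits a qubit of $S$ is separable and contributes zero. Hence $\mathcal R(\rho_{AS})=t$, and the case $s=1$ gives $f_m(t)\le t$.

The marginal on $AS$ and any one spectator is pure, and its $(m+1)$-SCREN is $t-f_m(t)$. For $s\ge2$, Inequality (5) therefore implies

$$
t\ge f_m(t)+s\,f_{m+1}\big(t-f_m(t)\big). \tag{8}
$$

Letting $s\to\infty$ forces $f_m(t)=t$. Thus every $f_m$ is the identity on $[0,1]$, which contradicts Theorem 1. $\square$

For the exponents $m/2$, take $m=3$ and $t=4/9$. The right-hand side of Eq. (8) is then $8/27+s(4/27)^2$, which exceeds $4/9$ for $s\ge7$ and grows without bound. This counterexample has at most two excitations, only one more than the PCS states.

## V. Strong Monogamy beyond Partially Coherently Superposed States

Let each partner have a vacuum vector $|0\rangle$, and let $|0\rangle_A,|1\rangle_A$ be orthonormal. Define

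$$
|e\rangle=|1\rangle_A|0\cdots0\rangle_B,\qquad \mathcal K=\mathbb C|e\rangle\oplus\big(|0\rangle_A\otimes\mathcal H_B\big). \tag{9}
$$

For $n$ qudits, $\mathcal K$ has dimension $d^{n-1}+1$.

For $T\subseteq B$, let $P_T$ project onto the states in which the parties of $T$ are orthogonal to $|0\rangle$ and all other partners are in $|0\rangle$. For a state $\rho$ supported on $\mathcal K$, put

$$
b(\rho)=\langle0|_A\,\rho\,|e\rangle\in\mathcal H_B,\qquad x_T=4\|P_Tb(\rho)\|^2 .
$$

**Theorem 3.** *Let $\rho$ be any state supported on $\mathcal K$, and let $\emptyset\ne S\subseteq B$.*

*(a) $\mathcal N_{sc}(\rho_{A|S})=\sum_{\emptyset\ne T\subseteq S}x_T$.*

*(b) If $f_m(t)=t$ for all $m$, then $\mathcal R(\rho_{AS})=x_S$. Hence Inequality (5) holds with unit exponents, and its two sides differ by exactly $x_B$.*

*(c) Suppose that $x_T=0$ whenever $|T|\ge2$. For every admissible sequence with $f_2(t)=t$, we have $\mathcal R(\rho_{AS})=0$ whenever $|S|\ge2$. Hence Inequality (5) is saturated for $n\ge3$.*

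*Proof.* The marginal $\rho_{AS}$ is supported on the subspace (9) of the parties $AS$. Its vector $b$ is obtained by contracting $b(\rho)$ with the vacuum of $B\setminus S$. Thus the numbers $x_T$ with $T\subseteq S$ are the same for $\rho$ and $\rho_{AS}$.

We claim that, for any projector $P$, Eq. (2) extends the pure-state function $4\|Pb(\psi)\|^2$ to $4\|Pb(\rho)\|^2$. Since $b$ is linear in the density matrix, every decomposition satisfies

$$
\sum_hp_h\|Pb(\psi_h)\|\ge\|Pb(\rho)\|.
$$

To attain equality, take as the first term

$$
p_1|\psi_1\rangle\langle\psi_1|=\frac{\rho|e\rangle\langle e|\rho}{\langle e|\rho|e\rangle}, \tag{10}
$$

omitting it if the denominator vanishes. The remainder is positive semidefinite and annihilates $|e\rangle$, so all members of its decomposition have $b=0$. This proves the claim.

(a) For a pure state $\alpha|e\rangle+|0\rangle_A|\varphi\rangle$ we have $b=\bar\alpha\varphi$. The focus is supported on two levels, so

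$$
\mathcal N_{sc}=4|\alpha|^2\big(\|\varphi\|^2-\|P_\emptyset\varphi\|^2\big)=4\|(I-P_\emptyset)b\|^2 .
$$

Apply the claim to $\rho_{AS}$ with $P=I-P_\emptyset$.

(b) We use induction on $|S|$. For a pure state on $AS$, part (a) and the induction hypothesis turn Eq. (4) into

$$
\sum_{\emptyset\ne T\subseteq S}x_T-\sum_{\emptyset\ne T\subsetneq S}x_T=x_S .
$$

The claim with $P=P_S$ extends this to mixed states.

(c) We again use induction on $|S|$. In the decomposition of $\rho_{AS}$ that begins with Eq. (10), the vector $b$ of every member is a multiple of $b(\rho_{AS})$. Each member therefore satisfies the hypothesis of (c). Its terms of order three and higher in Eq. (4) vanish by induction, and its two-party terms cancel the first term by (a). Thus $\mathcal R(\rho_{AS})=0$. $\square$

A PCS state is supported on the span of the vacuum and one W-class state. Choose $|1\rangle_A$ along the excitation of $A$ in that W-class state. The PCS state is then supported on $\mathcal K$, and $b$ has at most one excitation. Part (c) therefore contains the saturation results of Ref. [8], and it extends them to states of arbitrary rank on $\mathcal K$.

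The unit exponents in (b) are essential. The states (7) lie in $\mathcal K$, and they violate Inequality (5) with exponents $m/2$.

## VI. SCREN Monogamy Inequality for Blocks of Parties

For a general SM inequality we need a CKW-type bound in which the focus is itself a group of parties. We first bound SCREN by off-diagonal matrix elements. The pure-state case of the following lemma is the known comparison of negativity with $\ell_1$-coherence [13].

**Lemma 2.** *Write $\rho_{XY}$ in an orthonormal product basis. Let $\ell(\rho)=\sum_{i\ne l}|\rho_{il}|$ and $\kappa=\max\{3,\min(d_X,d_Y)-1\}$. Then*
$$\sqrt{\mathcal N_{sc}(\rho_{X|Y})}\le\kappa\,\ell(\rho).$$

*Proof.* Extend $\nu=\sqrt{\mathcal N_{sc}}$ to positive semidefinite matrices by $\nu(c\rho)=c\,\nu(\rho)$. Then $\nu$ is subadditive, and $\nu(\rho)\le\kappa\operatorname{tr}\rho$ by Eq. (1). Partial transposition maps matrix units to matrix units, so the triangle inequality gives

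$$
\nu(\sigma)=\|\sigma^{T_Y}\|_1-\operatorname{tr}\sigma\le\ell(\sigma)
$$

whenever $\sigma$ has rank one.

We use induction on the number of nonzero rows of $\rho$. Put $r_i=\sum_{l\ne i}|\rho_{li}|$. If $r_i\ge\rho_{ii}$ for all $i$, then $\operatorname{tr}\rho\le\ell(\rho)$ and we are done.

Otherwise, choose $i$ with $r_i<\rho_{ii}$ and let $\sigma=\rho|i\rangle\langle i|\rho/\rho_{ii}$. This rank-one matrix agrees with $\rho$ in row and column $i$, which contribute $2r_i$ to $\ell$. The moduli of its other entries sum to $r_i^2/\rho_{ii}\le r_i$. Consequently,

$$
\ell(\sigma)\le3r_i,\qquad \ell(\rho-\sigma)\le\ell(\rho)-r_i .
$$

The matrix $\rho-\sigma$ is positive semidefinite and has fewer nonzero rows. By induction,

$$
\nu(\rho)\le3r_i+\kappa\big(\ell(\rho)-r_i\big)\le\kappa\,\ell(\rho). \qquad\square
$$

Next we measure the partners one after another and track the purity of the focus. This conditioning idea is familiar from information-theoretic proofs of de Finetti theorems [14].

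**Lemma 3.** *Let $X,Y_1,\dots,Y_q$ be disjoint subsystems of dimension at least two, with $d_Xd_{Y_i}\le D$ for all $i$. Every state satisfies*

$$
\sum_{i=1}^q\mathcal N_{sc}(\rho_{X|Y_i})\le D^5\,(1-\operatorname{tr}\rho_X^2). \tag{11}
$$

*Proof.* We use induction on $q$, the case $q=0$ being trivial. Put $Y=Y_1$ and $\Gamma=\rho_{XY}-\rho_X\otimes\rho_Y$. In a product eigenbasis of $\rho_X\otimes\rho_Y$, the Cauchy–Schwarz inequality gives $\ell(\rho_{XY})\le D\|\Gamma\|_2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Since $D\ge4$, we have $\kappa^2\le9D/4$. Lemma 2 yields

$$
\mathcal N_{sc}(\rho_{X|Y})\le\tfrac94D^3\|\Gamma\|_2^2 .
$$

Expand $\Gamma=\sum_a\Gamma_a\otimes E_a$ in an orthonormal basis of Hermitian operators on $Y$. There are $d_Y^2\le D^2/4$ terms, so some index $a$ satisfies

$$
\mathcal N_{sc}(\rho_{X|Y})\le D^5\|\Gamma_a\|_2^2 .
$$

Measure $Y$ in an eigenbasis of $E_a$. Let $p_y$ be the outcome probabilities, $\rho^y$ the conditional states and $\epsilon_y\in[-1,1]$ the eigenvalues. Then $\Gamma_a=\sum_yp_y\epsilon_y(\rho_X^y-\rho_X)$, and convexity gives

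$$
\mathcal N_{sc}(\rho_{X|Y})\le D^5\sum_yp_y\|\rho^y_X-\rho_X\|_2^2=D^5\Big(\sum_yp_y\operatorname{tr}(\rho^y_X)^2-\operatorname{tr}\rho_X^2\Big). \tag{12}
$$

For $i\ge2$ we have $\rho_{XY_i}=\sum_yp_y\rho^y_{XY_i}$. Convexity of SCREN and the induction hypothesis give

$$
\sum_{i\ge2}\mathcal N_{sc}(\rho_{X|Y_i})\le D^5\Big(1-\sum_yp_y\operatorname{tr}(\rho^y_X)^2\Big). \tag{13}
$$

Adding Eqs. (12) and (13) proves Eq. (11). $\square$

## VII. Strong Monogamy Inequality for Arbitrary Multi-Qudit States

Theorem 2 shows that the recursive residuals must be replaced. In analogy with the genuine multipartite concurrence [15], define the *genuine SCREN* of a pure state by

$$
\mathcal G(\psi)=\min_{X|Y}\mathcal N_{sc}(\psi_{X|Y}),
$$

where the minimum is over all bipartitions of its parties, and extend it by Eq. (2).

For two parties, $\mathcal G$ is SCREN. In general, $\mathcal G(\rho)>0$ exactly when $\rho$ is genuinely multi-party entangled, and $\mathcal G(\rho)\le\mathcal N_{sc}(\rho_{X|Y})$ for every bipartition. Put

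$$
c_m=(m-1)!\;d^{\,5m(m-1)},\qquad w_m=\frac1{2^mc_m}.
$$

Neither constant depends on $n$.

**Theorem 4.** *Every $n$-qudit state, pure or mixed, satisfies*

$$
\sum_{|S|=m-1}\mathcal G(\rho_{AS})^{m-1}\le c_m(1-\operatorname{tr}\rho_A^2) \tag{14}
$$

*for each $2\le m\le n$, and*

$$
\mathcal N_{sc}(\rho_{A|B})\ge\sum_{m=2}^nw_m\sum_{|S|=m-1}\mathcal G(\rho_{AS})^{m-1}. \tag{15}
$$

*For every $m$, the exponent $m-1$ is optimal: with any smaller exponent, the left-hand side of Eq. (14) is unbounded as $n\to\infty$, even for multi-qubit W-class states.*

*Proof.* We use a weighted form of the Erdős–Rado sunflower argument [16]. Fix $k=m-1$ and $M=d^{5m}$, and abbreviate $\mathcal G_S=\mathcal G(\rho_{AS})$. For $T\subseteq B$ with $|T|=k-r$, define

$$
F(T)=\sum_{S\supseteq T,\ |S|=k}\mathcal G_S^{\,r},
$$

with $F(T)=1$ when $r=0$. We prove by induction on $r\ge1$ that

$$
F(T)\le r!\,M^r(1-\operatorname{tr}\rho_{AT}^2). \tag{16}
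$$

Among the $k$-sets containing $T$, choose $S_1,S_2,\dots$ greedily. At step $i$, the candidates are the sets $S$ for which $S\setminus T$ is disjoint from all earlier $S_{i'}\setminus T$. Choose a candidate with the largest $\mathcal G_S$, and stop when no candidate remains.

For any $k$-set $S\supseteq T$, there is a first index $i$ such that $S$ meets $S_i\setminus T$. The set $S$ was still a candidate at step $i$, so $\mathcal G_S^{\,r}\le\mathcal G_{S_i}\mathcal G_S^{\,r-1}$. Summing over $S$ gives

$$
F(T)\le\sum_i\mathcal G_{S_i}\sum_{j\in S_i\setminus T}F(T\cup\{j\})\le r!\,M^{r-1}\sum_i\mathcal G_{S_i}.
$$

The last step uses $|S_i\setminus T|=r$ and $F(T\cup\{j\})\le(r-1)!\,M^{r-1}$. The latter bound holds by definition for $r=1$, and by induction for $r>1$.

The sets $Y_i=S_i\setminus T$ are disjoint, and $\mathcal G_{S_i}\le\mathcal N_{sc}(\rho_{AT|Y_i})$. Lemma 3 with $X=AT$ and $D=d^m$ gives

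$$
\sum_i\mathcal G_{S_i}\le M(1-\operatorname{tr}\rho_{AT}^2).
$$

This proves Eq. (16), and the case $T=\emptyset$ is Eq. (14).

For pure states, Eq. (15) follows from Eqs. (1) and (14), since $\sum_mw_mc_m<1$. It extends to mixed states by the convexity property of Sec. II.

To prove optimality, let $N=n-1$ and consider the W-class state

$$
\frac1{\sqrt2}\Big(|1_A\rangle+\frac1{\sqrt N}\sum_{j\in B}|1_j\rangle\Big),
$$

where $|1_j\rangle$ has a single excitation, at party $j$. Its marginal on $AS$ is $|\chi\rangle\langle\chi|$ plus a multiple of the vacuum projector, where $\chi$ is the same sum restricted to $AS$.

The unnormalized members of any decomposition have the form $u_h|\chi\rangle+v_h|0\cdots0\rangle$ with $\sum_h|u_h|^2=1$. Across a bipartition $X|Y$, such a vector has

$$
\nu=2|u_h|^2\sqrt{a_Xa_Y},
$$

where $a_X$ and $a_Y$ are the squared norms of the parts of $\chi$ excited in $X$ and in $Y$. The side containing $A$ has squared norm at least $1/2$, and the other side has at least $1/(2N)$. Summing over $h$ gives $\mathcal G_S\ge1/N$. Therefore

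$$
\sum_{|S|=m-1}\mathcal G_S^{\,\mu}\ge\binom N{m-1}N^{-\mu},
$$

which diverges as $N\to\infty$ for every $\mu<m-1$. $\square$

In particular, at most $c_m\varepsilon^{-(m-1)}$ of the $m$-party marginals containing $A$ can have genuine SCREN at least $\varepsilon$, however large the system is.

The weights must depend on the local dimension. If one partner shares a Bell pair with $A$ and another with each remaining partner, then $n-2$ three-party marginals have $\mathcal G=1$.

For qubits, the two-party terms can keep their full weight, as the original conjecture intended. For pure states of $m\ge3$ qubits, define

$$
\mathcal T(\psi)=\min\{\mathcal G(\psi),\Delta(\psi)\},
$$

and extend it by Eq. (2). For $m=3$ this is exactly the three-tangle, because the three-tangle is at most each one-tangle. For every $m\ge 3$, it equals one on GHZ states and vanishes on biseparable and W-class states.

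**Corollary 2.** *With the weights $w_m$ for $d=2$, every $n$-qubit state satisfies*

$$
\tau(\rho_{A|B})\ge\sum_{j\in B}\tau(\rho_{A|j})+\sum_{m=3}^nw_m\sum_{|S|=m-1}\mathcal T(\rho_{AS})^m . \tag{17}
$$

*Proof.* By convexity it suffices to treat a pure state $\psi$. We first bound a single term, following Ref. [9]. Using Proposition 1 to split off the partners outside $S$ gives

$$
\tau(\psi_{A|B})\ge\sum_{j\notin S}\tau(\rho_{A|j})+\tau'(\rho_{A|S}).
$$

Take a decomposition $\{p_h,\psi_h\}$ that attains $\tau'(\rho_{A|S})$, and let $\rho^h$ denote the marginals of $\psi_h$. Since $\Delta\ge\mathcal T$ on pure states, and $\mathcal T$ and $\tau$ are convex,

$$
\tau'(\rho_{A|S})=\sum_hp_h\Big(\Delta(\psi_h)+\sum_{j\in S}\tau(\rho^h_{A|j})\Big)\ge\mathcal T(\rho_{AS})+\sum_{j\in S}\tau(\rho_{A|j}).
$$

Hence $\mathcal T(\rho_{AS})\le\Delta(\psi)$ for every $S$ with $|S|\ge2$. We also have $\mathcal T\le\mathcal G$, so Eq. (14) gives

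$$
\sum_{|S|=m-1}\mathcal T(\rho_{AS})^m\le\Delta(\psi)\sum_{|S|=m-1}\mathcal G(\rho_{AS})^{m-1}\le c_m\Delta(\psi).
$$

Multiplying by $w_m$ and summing over $m$ proves Eq. (17). $\square$

## VIII. Conclusions

The SM conjectures of Refs. [3,5] are false for five or more parties, whatever exponents are chosen. No weights independent of $n$ repair them. The saturation found for PCS states in Ref. [8] is a special case of an exact decomposition of SCREN on the subspace $\mathcal K$, and with exponents $m/2$ the inequality already fails at two excitations.

Strong monogamy nevertheless holds for all multi-qudit states when the terms measure genuine multi-party entanglement, and the optimal exponent is then $m-1$. For qubits, this gives a strengthening of the Osborne–Verstraete inequality that includes every group containing the focus. Unlike the inequalities of Ref. [9], these bounds neither divide by the number of groups nor keep only one group of each size.

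Our weights are small and have not been optimized, so we do not claim a numerical improvement over Ref. [9] for small $n$. We also do not claim that the exponent $m$ in Eq. (17) is optimal, and our results do not decide the four-qubit case of the original conjecture.
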